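\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\diam{\operatorname{diam}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\sub{\subseteq}
\newcommand\eps{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Square Sierpi\'nski carpets and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Bonk and Merenkov that the only quasisymmetries of the square Sierpi\'nski carpet $S_p$, $p\ge 3$ odd, are its eight isometries. The proof compares a quasisymmetry with the maps $z\mapsto az+b$ by means of winding numbers. It needs no uniformization, Schottky maps, quasiconformal extension, or modulus of path families. It also shows that the quasisymmetry class of $S_p$ determines $p$.
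\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $p\ge 3$ be odd. Cut the unit square $Q=[0,1]^2\sub\C$ into $p^2$ congruent closed squares and discard the central one. Treat each surviving square in the same way, and continue. The points that survive all steps form the \emph{standard square Sierpi\'nski carpet} $S_p$, a compact set of area zero. Its \emph{peripheral circles} are the \emph{outer circle} $O=\partial Q$ and the boundaries of the discarded squares, which we call \emph{inner circles}.

A homeomorphism $f$ between two subsets of the plane is a \emph{quasisymmetry} if, for some homeomorphism $\eta\colon[0,\infty)\to[0,\infty)$, the inequality
$$
|f(x)-f(y)|\le \eta\bigg(\frac{|x-y|}{|x-z|}\bigg)\,|f(x)-f(z)|
$$
holds whenever $x,y,z$ lie in the domain of $f$ and $x\ne z$. Our purpose is to give a new proof of the following result.

\begin{theorem}[Bonk--Merenkov \cite{BM2}]\label{thm:main}
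Let $p\ge3$ be odd. Then each quasisymmetry of $S_p$ onto itself is the restriction of one of the eight symmetries of $Q$, and hence an isometry.
\end{theorem}

The case $p=3$ was settled in \cite{BM1}, and a proof for $p=5$ appears in \cite{RW}. The proof for all $p$ in \cite{BM2} rests on three bodies of earlier work. The first is the study of carpet modulus and weak tangents in \cite{BM1}, which shows that $O$ is preserved. The second is Bonk's uniformization by round carpets \cite{Bo1}. The third consists of Merenkov's regularity, uniqueness, and stabilization theorems for Schottky maps \cite{Me1,Me2}. These are combined with the dynamics of a Latt\`es map, along the lines of \cite{BLM}. Recently Wang and Wen \cite{WW} extended the theorem to self-similar carpets with polyomino holes. They do not need to know in advance that $O$ is preserved, but they too rely on round uniformization and on the theory of Schottky maps.

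None of these results is used here. Apart from two standard topological properties of the carpet, stated in Section~\ref{s:cells}, we need only textbook material: winding numbers, the Arzel\`a--Ascoli theorem, and Lebesgue's theorems on differentiation. A few more lines give a second known result.

\begin{theorem}[Bonk--Merenkov \cite{BM1}]\label{thm:pq}
If $p,q\ge3$ are odd and there is a quasisymmetry of $S_p$ onto $S_q$, then $p=q$.
\end{theorem}

Our method depends on the holes being parallel squares in the plane. So it does not give the full generality of \cite{WW}, and we do not treat the further results of \cite{BM2} on the double of $S_p$ and on Julia sets.

Here is the idea. Given a quasisymmetry $\xi$, we study the functions $w(z)=(\xi(z)-b)/a-z$, where $a>0$ and $b\in\C$. Since $\xi$ sends squares to squares, the winding numbers of $w$ along the inner circles are non-negative, with at most one exceptional circle, and their sum is bounded. So $w$ resembles a holomorphic function of bounded valence. An area count then shows that, at each scale, there are only boundedly many places where $w$ is small but not almost constant (Proposition~\ref{prop:count}). We use this twice. Applied along a boundary segment, it gives a piece of the carpet on which $\xi$ is very close to a map $z\mapsto az+b$. Applied to the level sets of $w$, it shows that the set where $\xi$ equals this map is infinite and has finite boundary. That set must be the whole carpet.

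Several ingredients have a history. The non-negativity just mentioned is the analog for squares of the Circle Index Lemma of He and Schramm \cite[Lemma~2.2]{HS}, and proving rigidity by counting fixed points against a family of comparison maps is the method of their paper. Merenkov applied it to round carpets in \cite{Me1}. The area formula \eqref{eq:area} is related to the length--area argument behind \cite[Theorem~1.4]{BM1} and to the computation for square domains in \cite{Bo2}. Rescaling and compactness arguments appear in \cite{BM1,BLM,BM2}, and the discreteness of the possible scale factors is also exploited in \cite{WW}. What appears to be new is Proposition~\ref{prop:count}, together with its use in place of uniformization and Schottky maps.

Section~\ref{s:cells} fixes notation, and Section~\ref{s:wind} contains the estimates for winding numbers. Proposition~\ref{prop:count} is proved in Section~\ref{s:count}, and the two theorems in Section~\ref{s:proof}.

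\section{Cells and displacements}\label{s:cells}

From now on, distances and diameters refer to the norm $\|x+iy\|=\max\{|x|,|y|\}$. This affects only the function $\eta$ in the definition of a quasisymmetry. All squares have sides parallel to the axes, so the diameter of a square is its side length.

An \emph{$n$-cell}, $n\ge0$, is the intersection of $S_p$ with one of the squares of side length $p^{-n}$ that survive $n$ steps of the construction. It is a scaled copy of $S_p$, and it contains the boundary of that square. The $(n+1)$-cells in an $n$-cell $X$ are its \emph{children}. The \emph{middle circle} $M_X$ is the boundary of the central square discarded from the square of $X$; it has side length $p^{-n-1}$. The map $X\mapsto M_X$ is a bijection from cells to inner circles. We use the following properties of $S_p$.
\begin{itemize}
\item[(P1)] The peripheral circles are exactly the Jordan curves in $S_p$ with connected complement in $S_p$.
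\item[(P2)] $S_p$ is connected and locally connected, and it has no local cut points. In particular, the complement of a finite subset is connected.
\item[(P3)] The side length $s$ of a peripheral circle is an integer power of $p$, and its corners lie in $s\Z[i]$.
\end{itemize}
The first two are classical (see \cite{Wh}), and the third is clear from the construction.

We fix odd integers $p,q\ge3$ and a quasisymmetry $\xi\colon S_p\to S_q$ with distortion function $\eta$. We are free to postcompose $\xi$ with symmetries of $Q$, and we use this to make two normalizations.

By (P1), $\xi$ induces a bijection of peripheral circles. Extending it homeomorphically to each complementary Jordan region gives a homeomorphism of the sphere, because the diameters of these regions tend to $0$. After a reflection we may assume that the extension preserves orientation. Call an inner circle $C$ \emph{ordinary} if $\xi(C)\ne O$, and \emph{exceptional} otherwise. There is at most one exceptional circle, and on each ordinary circle $\xi$ preserves the counterclockwise orientation.

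Next, some open interval $I\sub[0,1]$ of the bottom side of $Q$ is mapped into a single side of $\xi(O)$. After a rotation we may assume that
\begin{equation}\label{eq:side}
\xi(x)=\varphi(x)+iy_*\quad\text{for }x\in I,
\end{equation}
where $y_*\in\R$ and $\varphi\colon I\to\R$ is continuous and strictly increasing.

For $a>0$ and $b\in\C$ we define maps on $S_p$ by
$$
g(z)=\frac{\xi(z)-b}{a},\qquad w(z)=w_{a,b}(z)=g(z)-z,
$$
and we call $w$ a \emph{displacement}. Let $A\sub S_p$ be compact with $\diam A>0$. The triangle inequality gives
\begin{equation}\label{eq:tri}
|\diam g(A)-\diam A|\le\diam w(A)\le\diam g(A)+\diam A.
\end{equation}
The map $g$ has the same distortion function as $\xi$. Since each $z\in A$ has distance at least $\frac12\diam A$ from some point of $A$, we have
\begin{equation}\label{eq:qs}
\|g(z)-g(z')\|\le\eta\bigg(\frac{2\|z-z'\|}{\diam A}\bigg)\diam g(A)\quad\text{for }z\in A,\ z'\in S_p.
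\end{equation}
With $L=2\eta(2p)$ it follows that, for every cell $X$,
\begin{equation}\label{eq:L}
\diam g(X)\le L\diam g(A)\quad\text{if $A=M_X$ or $A$ is a child of $X$.}
\end{equation}

\section{Winding numbers}\label{s:wind}

We begin with a single square. Let $C$ be the boundary of $R=[x_0,x_1]\times[y_0,y_1]$, a square of side length $\ell$, and let $g=u+iv$ be any homeomorphism of $C$ onto the boundary of a square $R'$ of side length $\ell'$. Both boundaries are oriented counterclockwise. As $z$ runs through $C$, the point $w(z)=g(z)-z$ traces a closed rectifiable curve. We denote its winding number about $\zeta\notin w(C)$ by $N_C(\zeta)$.

\begin{lemma}\label{lem:index}
We have $|N_C|\le6$. If $g$ preserves orientation, then $N_C\ge0$.
\end{lemma}

\begin{proof}
Replacing $g$ by $g-\zeta$, we may take $\zeta=0$. The corners of $R$ and the preimages of the corners of $R'$ cut $C$ into at most eight arcs. On such an arc, each of $z$ and $g(z)$ moves monotonically along one side. If the two sides are parallel, one coordinate of $w$ is constant. If they are perpendicular, both coordinates of $w$ are monotone. In either case $w$ omits one of the four open quadrants, so its argument changes by at most $3\pi/2$ along the arc. Hence $|N_C(0)|\le 6$.

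Now let $g$ preserve orientation. If $R'\sub R$, move $g(z)$ linearly to the center of $R$. If $R\sub R'$, move $z$ linearly to the center of $R'$. The resulting homotopy of $g(z)-z$ avoids $0$ and shows that $N_C(0)=1$.

Suppose that neither square contains the other. Then, since they are squares, their projections to one of the axes are not nested. After conjugating $g$ by a rotation through a multiple of $\pi/2$, we may assume that $R'$ projects to an interval $[x_0',x_1']$ of the real axis with $x_0'<x_0$ and $x_1'<x_1$. Consider an arc of $C$ on which $\Re w>0$. On it, $z$ avoids the right side of $R$, so $\Im z$ is non-increasing. Likewise $g(z)$ avoids the left side of $R'$, so $\Im g(z)$ is non-decreasing. Thus $\Im w$ is non-decreasing on every such arc. But a curve with negative winding number about $0$ has a subarc in the open right half-plane along which the argument goes from $\pi/4$ to $-\pi/4$. Hence $N_C(0)\ge0$.
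\end{proof}

If $g$ preserves orientation, we let
$$
e(C)=\int_\C N_C\,dA,
$$
where $dA$ is area measure. By Green's formula, the integral of the winding number of a closed rectifiable curve $\gamma$ equals $\int_\gamma x\,dy$. So $e(C)=\int_C(u-x)\,d(v-y)$. Expanding this and using $\int_Cx\,dv=-\int_Cv\,dx$, we obtain
\begin{equation}\label{eq:area}
\begin{split}
e(C)=\ell^2+\ell'^2&-\int_{y_0}^{y_1}\big(u(x_1,y)-u(x_0,y)\big)\,dy\\
&-\int_{x_0}^{x_1}\big(v(x,y_1)-v(x,y_0)\big)\,dx.
\end{split}
\end{equation}
Both integrands are at most $\ell'$, and therefore
\begin{equation}\label{eq:lower}
e(C)\ge(\ell'-\ell)^2.
\end{equation}

For a given displacement, these definitions provide a function $N_C$ for each peripheral circle of $S_p$, and a number $e(C)$ for each ordinary circle.

\begin{lemma}\label{lem:valence}
Let $w$ be a displacement and $r>0$. Then the sum of $e(C)$ over all ordinary circles $C$ on which $\|w\|\le r$ is at most $48r^2$.
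\end{lemma}

\begin{proof}
For each of these circles, $N_C$ vanishes outside the square $\{\|\zeta\|\le r\}$ of area $4r^2$. Since $N_C\ge0$ for all ordinary circles, it suffices to show that
\begin{equation}\label{eq:twelve}
\sum_{C\text{ ordinary}}N_C(\zeta)\le12\quad\text{for almost every }\zeta\in\C.
\end{equation}

For each cell $X$ choose a closed square $R_X\supseteq w(X)$, possibly a point, of side length $\diam w(X)$. By \eqref{eq:tri} and \eqref{eq:L},
$$
\diam w(X)\le (L/a)\diam\xi(M_X)+p\diam M_X.
$$
The side lengths of the peripheral circles of $S_p$ and of $S_q$ are square summable, because the discarded squares are disjoint. So the areas of all the squares $R_X$ have a finite sum, and almost every $\zeta$ lies in $R_X$ for only finitely many cells $X$.

Fix such a point $\zeta$. If $n$ is large, then $\zeta\notin R_X$ for every $n$-cell $X$. Hence $\zeta\notin w(S_p)$, and $w$ has winding number $0$ about $\zeta$ along the boundary of each square that survives $n$ steps. These squares tile $Q$ together with the squares discarded in the first $n$ steps. By additivity of winding numbers,
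$$
N_O(\zeta)=\sum_{C\text{ inner},\ \diam C\ge p^{-n}}N_C(\zeta).
$$
By Lemma~\ref{lem:index}, the left side is at most $6$, and the exceptional circle, if present, contributes at least $-6$ to the right side. Letting $n\to\infty$ gives \eqref{eq:twelve}.
\end{proof}

\section{Counting cells}\label{s:count}

The next statement is the core of the argument. It is essential that the bound does not depend on $a$, $b$, or $n$.

\begin{proposition}\label{prop:count}
For each $\eps\in(0,1]$ there is a number $K(\eps)\in\N$ with the following property. If $w$ is a displacement and $n\ge0$, then at most $K(\eps)$ of the $n$-cells $X$ satisfy
\begin{equation}\label{eq:bad}
\min_X\|w\|\le p^{-n}\quad\text{and}\quad\diam w(X)>\eps p^{-n}.
\end{equation}
\end{proposition}

We first show that $w$ covers a definite area on every cell where it is not almost constant. If a cell $X$ does not contain the exceptional circle, let $e(X)$ be the sum of $e(M_Y)$ over all cells $Y\sub X$.

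\begin{lemma}\label{lem:definite}
For each $\eps>0$ there is $\delta>0$ with the following property. If $w$ is a displacement, $X$ is a cell that does not contain the exceptional circle, and $\diam w(X)\ge\eps\diam X$, then
$$
e(X)\ge\delta\,(\diam w(X))^2.
$$
\end{lemma}

\begin{proof}
Suppose not, and take a counterexample for each $\delta=1/k$, $k\in\N$. Conjugate the corresponding map $g|X$ by the scaling map of $S_p$ onto $X$, and add a constant so that $0$ is fixed. We obtain embeddings $g_k\colon S_p\to\C$ that satisfy \eqref{eq:qs} and \eqref{eq:L}, and that send each inner circle to the boundary of a square, preserving orientation. Put $w_k(z)=g_k(z)-z$ and $d_k=\diam w_k(S_p)$, and let $e_k$ be the sum of the numbers $e(C)$ for $g_k$ over all inner circles. Then
$$
d_k\ge\eps\quad\text{and}\quad e_k\le d_k^2/k.
$$
By \eqref{eq:tri}, \eqref{eq:L}, and \eqref{eq:lower} for the middle circle of $S_p$,
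$$
d_k\le1+L(1/p+\sqrt{e_k})\le1+L+Ld_k/\sqrt k.
$$
So the numbers $d_k$ are bounded, and $e_k\to0$. By \eqref{eq:qs} with $A=S_p$, the maps $g_k$ are equicontinuous. We may thus assume that they converge uniformly to a map $g=u+iv$, which again satisfies \eqref{eq:qs} and \eqref{eq:L}. The function $w(z)=g(z)-z$ has $\diam w(S_p)\ge\eps$. We reach a contradiction by showing that $w$ is constant.

Let $C$ be an inner circle of side length $\ell$. By \eqref{eq:lower} we have $\diam g(C)=\ell$. Now pass to the limit in \eqref{eq:area}. The two integrals for $g$ add up to $2\ell^2$, and their integrands are continuous and at most $\ell$. So both integrands are identically $\ell$. As $u$ oscillates by at most $\ell$ on $C$, it must equal $\min_Cu$ on the whole left side of $C$, and $\min_Cu+\ell$ on the whole right side. Hence
\begin{equation}\label{eq:vertical}
\text{$\Re w$ is constant on the union of the two vertical sides of $C$.}
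\end{equation}

Next, $g$ is Lipschitz. Indeed, given $z\ne z'$ in $S_p$, choose a cell $X\ni z$ with $\diam X\le\|z-z'\|\le p\diam X$. Then \eqref{eq:qs} and \eqref{eq:L} give
$$
\|g(z)-g(z')\|\le L^2\diam g(M_X)=L^2\diam M_X\le L^2\|z-z'\|.
$$

For almost every $y\in[0,1]$, the segment $[0,1]\times\{y\}$ meets $S_p$ in a set of length zero. By \eqref{eq:vertical}, $\Re w$ takes the same value at the two ends of each gap of this set. Extending it by this value across each gap, we get a Lipschitz function on the segment whose derivative vanishes almost everywhere. So for these $y$,
$$
\Re w(x,y)=h(y):=\Re w(0,y)\quad\text{whenever }(x,y)\in S_p.
$$
Every cell contains a vertical segment, so such points $(x,y)$ are dense in $S_p$, and the identity holds on all of $S_p$. By \eqref{eq:vertical} again, the Lipschitz function $h$ is constant on the projection of each inner circle to the $y$-axis. The interiors of these projections cover almost all of $[0,1]$. Thus $h$ is constant, and so is $\Re w$. Interchanging the two coordinates, we see that $\Im w$ is constant as well.
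\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
At most one $n$-cell contains the exceptional circle. Let $X$ be any other $n$-cell that satisfies \eqref{eq:bad}, and choose $z\in X$ with $\|w(z)\|\le p^{-n}$. Starting from $X$, pass repeatedly to a child that contains $z$. Since $w$ is continuous, this sequence has a last cell $Y$ with $\diam w(Y)>\eps p^{-n}$. For the next cell $Y'$ we have $\diam g(Y')\le2p^{-n}$ by \eqref{eq:tri}. So $\diam g(Y)\le2Lp^{-n}$ by \eqref{eq:L}, and
$$
\|w\|\le(2L+2)p^{-n}\quad\text{on }Y.
$$
On the other hand, Lemma~\ref{lem:definite} gives $e(Y)\ge\delta\eps^2p^{-2n}$, where $\delta$ is independent of $w$ and $n$. For distinct cells $X$, the sums $e(Y)$ extend over disjoint families of ordinary circles. By Lemma~\ref{lem:valence}, the number of $n$-cells that satisfy \eqref{eq:bad} is therefore at most $1+48(2L+2)^2/(\delta\eps^2)$.
\end{proof}

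\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:pq}}\label{s:proof}

We first find cells on which a displacement is almost constant. Note that $\diam w_{a,b}(X)$ does not depend on $b$.

\begin{lemma}\label{lem:flat}
There is $a>0$ such that for each $\eps\in(0,1]$ some cell $X$ satisfies
$$
\diam w_{a,b}(X)\le\eps\diam X.
$$
\end{lemma}

\begin{proof}
It suffices to find $a>0$ with the following property: for each $k\in\N$ there are $b\in\C$, $n\ge0$, and $k$ points of $I$, with mutual distances greater than $p^{-n}$, at which $\|w_{a,b}\|\le p^{-n}$. Indeed, these points lie in distinct $n$-cells, and if $k>K(\eps)$, then one of these cells is as desired by Proposition~\ref{prop:count}. We distinguish two cases for the increasing function $\varphi$ in \eqref{eq:side}, which has a finite derivative almost everywhere.

\smallskip
\emph{Case 1:} $0<\varphi'(x_0)<\infty$ for some $x_0\in I$. Let $a=\varphi'(x_0)$ and $b=\xi(x_0)-ax_0$. Then $w_{a,b}(x)=o(|x-x_0|)$ as $x\to x_0$ in $I$. So for large $n$ we can use the points $x_0+2jp^{-n}$, $j=1,\dots,k$.

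\smallskip
\emph{Case 2:} $\varphi'=0$ almost everywhere. Then $\psi(x)=\varphi(x)-x$ is not monotone on any interval. For if it were non-decreasing there, then $\varphi'\ge1$ almost everywhere on this interval. If it were non-increasing, then $\varphi$ would be Lipschitz there, and hence constant.

It is a classical fact that such a continuous function takes some value at least $k$ times. We include the argument. By induction on $k$, we find disjoint open intervals $I_1,\dots,I_k\sub I$ whose images under $\psi$ contain a common non-empty open interval $J$. This is clear for $k=1$. For the inductive step, choose an open interval in $I_k$ that $\psi$ maps into $J$. It contains points $x_1<x_2<x_3$ such that $\psi(x_2)$ is either strictly larger or strictly smaller than both $\psi(x_1)$ and $\psi(x_3)$. The images of $(x_1,x_2)$ and $(x_2,x_3)$ then share an open subinterval of $J$, and we replace $I_k$ by these two intervals.

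If $t$ is a value that $\psi$ takes at least $k$ times, then $w_{1,t+iy_*}$ has at least $k$ zeros in $I$. So we can take $a=1$ and any large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $q=p$, and we have to show that the normalized map $\xi$ is the identity. Let $a$ be as in Lemma~\ref{lem:flat}, let $K=K(p^{-4})$, and fix $k\in\N$ with
\begin{equation}\label{eq:k}
K\sum_{j\ge k}p^{-j}<1.
\end{equation}

Let $X_0$ be a cell given by Lemma~\ref{lem:flat} for some $\eps\le p^{-k-3}$. By (P3), the ratio $\lambda=\diam\xi(M_{X_0})/\diam M_{X_0}$ is an integer power of $p$. By \eqref{eq:tri} we have $|\lambda/a-1|\le p\eps$. The powers of $p$ do not accumulate at $a$, so $\lambda=a$ if $\eps$ is small enough. We fix such $\eps$ and $X_0$, and write $\diam X_0=p^{-m}$.

Let $c$ and $c'$ be the lower left corners of $M_{X_0}$ and $\xi(M_{X_0})$, and put $b=c'-ac$. For the rest of the proof, $g=(\xi-b)/a$ and $w=w_{a,b}$. Then $g(M_{X_0})=M_{X_0}$. Since $a$ is a power of $p$ and $b/a\in p^{-m-1}\Z[i]$, property (P3) shows the following.
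\begin{itemize}
\item[($*$)] For each inner circle $C$, the side length $s$ of $g(C)$ is an integer power of $p$. If $s\le p^{-m-1}$, then the corners of $g(C)$ lie in $s\Z[i]$.
\end{itemize}
We also note that, for every cell $X$,
\begin{equation}\label{eq:fixed}
g(M_X)=M_X\quad\text{implies}\quad\max_X\|w\|\le\diam w(X).
\end{equation}
Indeed, in this case $\Re w\ge0$ on the left side of $M_X$ and $\Re w\le0$ on its right side, and similarly for $\Im w$ on the bottom and top sides.

Now consider the sets
$$
A_n=\{z\in S_p: p^{-n-4}<\|w(z)\|\le p^{-n-3}\},\qquad n\ge m.
$$

\smallskip
\emph{Claim.} The set $A_n$ meets at most $K$ of the $n$-cells.

\smallskip
By Proposition~\ref{prop:count}, it is enough to show that $\diam w(X)>p^{-n-4}$ for each $n$-cell $X$ that meets $A_n$. Suppose that this fails for $X$. By \eqref{eq:tri}, the side length of $g(M_X)$ then differs from $p^{-n-1}$ by at most $p^{-n-4}$. So ($*$) shows that it equals $p^{-n-1}$, and that $g(M_X)=M_X+t$ with $t\in p^{-n-1}\Z[i]$. Comparing the least real and imaginary parts on $M_X$ and $g(M_X)$, we find that
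$$
\|t\|\le\max_X\|w\|\le p^{-n-3}+p^{-n-4}<p^{-n-1}.
$$
Hence $t=0$. By \eqref{eq:fixed} we get $\|w\|\le p^{-n-4}$ on $X$, so $X$ does not meet $A_n$. This contradiction proves the Claim.

\smallskip
Let $Z=\{z\in S_p:w(z)=0\}$, and let $F\sub Z$ be the boundary of $Z$ relative to $S_p$.

\emph{The set $Z$ is infinite.} By \eqref{eq:fixed} we have $\|w\|\le p^{-m-k-3}$ on $X_0$. So $X_0\setminus Z$ lies in the union of the sets $A_n$ with $n\ge m+k$. By the Claim and \eqref{eq:k}, it is covered by cells whose diameters add up to less than $p^{-m}$. Since $X_0$ contains a horizontal segment of length $p^{-m}$, the set $Z$ meets this segment in a set of positive length.

\emph{The set $F$ is finite.} Otherwise choose $K+1$ points of $F$, and connected neighborhoods of them in $S_p$ with positive mutual distances. On each of these neighborhoods, $\|w\|$ takes the value $0$ and a positive value, and hence all small positive values. So for large $n$ the set $A_n$ meets all $K+1$ neighborhoods, while no $n$-cell meets two of them. This contradicts the Claim.

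Thus $Z\setminus F$ is a non-empty, open, and closed subset of $S_p\setminus F$, which is connected by (P2). It follows that $Z=S_p$, that is, $\xi(z)=az+b$ on $S_p$. Since $\xi(S_p)=S_p$, we have $a=1$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
Let $X$ be a cell as in Lemma~\ref{lem:flat}, and let $Y$ be a child of $X$. By \eqref{eq:tri}, the ratio $\diam\xi(M_X)/\diam\xi(M_Y)$ tends to $p$ as $\eps\to0$. By (P3) for $S_q$, this ratio is an integer power of $q$. So $p$ is a power of $q$, and $p\ge q$. Since $\xi^{-1}$ is also a quasisymmetry, we have $q\ge p$ as well.
\end{proof}

\end{document}
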